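\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\title{Satisficing and Self-Stabilizing Bit Dissemination\\ with One Observation and Constant Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the self-stabilizing bit dissemination problem, $n$ anonymous agents start from arbitrary states and must all adopt the opinion of one unidentified source. Under passive communication, an agent sees nothing but the opinions of randomly sampled agents. The known fast protocols for this setting use synchronous rounds and $\Omega(\log n)$ samples per round, and it has been open whether either requirement can be removed. This paper removes both with a rule that resembles \emph{satisficing}: an agent conforms while its recent observations agree, and its freedom when they disagree is used to unsettle the rest of the population. We present a protocol with $24$ states and one observation per activation, and prove that it converges with high probability in $O(\log n)$ rounds, which is optimal, under both synchronous and asynchronous scheduling. The protocol depends on $n$ only through one coin of bias $\Theta(1/\log n)$. We show that, in the asynchronous model, every fast protocol with one observation and constantly many states needs a transition of probability $(\log n)^{-\Omega(1)}$.
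\end{abstract}

\section{Introduction}

Large groups of simple agents often depend on information held by very few of their members. A single animal may know the way to food, and a single sensor may have detected an event. The \emph{bit dissemination} problem \cite{BKN} is a minimal model of this situation. Each of $n$ agents displays one of two opinions. One agent, the source, displays the correct opinion at all times. The others repeatedly observe randomly chosen agents, and must come to display the correct opinion permanently.

Two challenges make the problem difficult. The first is \emph{passive communication} \cite{KV}. An observation reveals the opinion of the observed agent and nothing else. In particular, the source cannot identify itself, and once the population agrees, no agent can signal anything without breaking the agreement.

The second is \emph{self-stabilization}. The initial opinions and memories are chosen by an adversary, so the agents have no common clock and may begin in complete agreement on the wrong opinion. One dissenter must therefore be able to overturn a consensus, since that dissenter may be the source. Yet the last few dissenters must disappear quickly when the consensus is correct.

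The best known protocol with memory is that of Korman and Vacus \cite{KV}. It runs in synchronous rounds, takes $\Theta(\log n)$ samples per agent per round, stores $O(\log\log n)$ bits, and converges in $O(\log^{5/2}n)$ rounds with high probability. Two questions have remained. Is polylogarithmic time possible with a constant number of samples per round? And is it possible without synchrony, when agents are activated one at a time as in a population protocol? Both answers are negative for memoryless agents \cite{DV,BCK}. We show that both are positive for agents with five bits of memory.

Our approach has a parallel in the study of learning in games. Yongacoglu, Arslan, and Y\"uksel \cite{YAY} consider \emph{satisficing} dynamics, in which a satisfied player keeps its policy and an unsatisfied player may do anything. Equilibria are then absorbing whether or not they attract nearby play, and the designer needs only to provide a path to them. In symmetric games, \cite{YAY} builds such a path by using unsatisfied players to grow a cohort that behaves alike, until either an equilibrium is reached or the whole population is free to switch.

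This idea suits bit dissemination, where a consensus must be absorbing and also unstable. In our protocol, an agent is satisfied when two recent observations agree. An unsatisfied agent usually opposes an opinion that it saw long ago. After a consensus has lasted for some time, the unsatisfied agents therefore behave alike, and they make others unsatisfied. If the consensus is wrong, the source starts such a cohort, and it grows until the population switches. The new consensus is stable for as long as the old one is remembered, which is long enough for all dissent to die out. After that, nobody is ever unsatisfied again.

\medskip
\noindent\textbf{Contributions:}
\begin{itemize}
\item[(i)] In Theorem~\ref{thm:lower}, we prove that an asynchronous protocol with one observation per activation, $s$ states, and smallest transition probability $\rho$ needs polynomial time unless $s\log(e/\rho)=\Omega(\log\log n)$;
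\item[(ii)] In Lemma~\ref{lemma:path}, we describe the paths of an idealized satisficing process, in a form that tolerates persistent errors;
\item[(iii)] We present Algorithm~\ref{algo:main}, which has $24$ states and makes one observation per activation. In Theorem~\ref{thm:main}, we prove that it converges from every configuration in $O(\log n)$ rounds with high probability, with or without synchrony. It matches the bound in (i) up to a constant factor.
\end{itemize}

\subsection{Related Work}

Self-stabilizing bit dissemination was introduced by Boczkowski, Korman, and Natale \cite{BKN}, who solved it in polylogarithmic time with three-bit messages and suggested simpler candidate protocols without analysis. Messages were reduced to one bit in \cite{BGS}. These protocols are synchronous, and they are not passive, because the message of an agent differs from its opinion.

The closest work to ours is the trend-following protocol of \cite{KV}, in which an agent compares the frequency of an opinion in two consecutive samples. We owe to it the idea of comparing present observations with older ones. Dudek and Kosowski \cite{DK} gave constant-state population protocols in which a source drives a population-wide oscillation. Our protocol is also an oscillator, but their agents read one another's internal states.

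A second line of work concerns memoryless agents. Under asynchronous scheduling, these need $\Omega(n)$ rounds regardless of the sample size \cite{BCK}. That paper suggests that memory may help, but to our knowledge no fast asynchronous protocol with passive communication has been proved correct. Under synchronous scheduling, the minority rule converges in $O(\log^2 n)$ rounds with high probability given $\Omega(\sqrt{n\log n})$ samples \cite{BCP}; see \cite{MSS} for a recent study of this rule with smaller samples. With a constant number of samples, every memoryless protocol needs $n^{1-o(1)}$ rounds \cite{DV}.

Satisficing underlies the regret testing procedure of \cite{FY}. The satisficing paths of \cite{YAY} were studied further in \cite{YAPY}, where paths to equilibrium are found by deliberately enlarging the set of unsatisfied players. We take the language of satisficing from these works and do not use their theorems.

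\subsection*{Organization}
Section~\ref{sec:model} describes the model. Section~\ref{sec:structure} defines satisfaction and gives lower bounds. Section~\ref{sec:oracle} introduces our decision rule and studies it in an idealized population. Section~\ref{sec:algorithm} presents the protocol and the main theorem. Section~\ref{sec:discussion} discusses limitations, and Section~\ref{sec:conclusion} concludes. The two longer proofs are in the appendices.

\subsection*{Notation}
Distributions on a finite set are vectors, $\|\cdot\|$ is the $\ell^1$ norm, and $\langle x,g\rangle$ is the mean of $g$ under $x$. Logarithms are natural. The letters $C$ and $\kappa$ denote positive constants, large and small respectively, which do not depend on $n$ and may change from line to line.

\section{Background and Technical Preliminaries}\label{sec:model}

\subsection{Bit Dissemination with Passive Communication}

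There are $n$ agents, and the opinions are $-1$ and $+1$. The source always displays $z\in\{-1,+1\}$. The remaining $n-1$ agents are called \emph{ordinary}.

\begin{definition}[Protocols]
A \emph{protocol} consists of a finite set $S$ of states, an opinion map $o:S\to\{-1,+1\}$, and two stochastic matrices $K_{-},K_{+}$ on $S$. An ordinary agent in state $i$ displays $o(i)$. When activated, it observes the opinion $y$ of one agent chosen uniformly from all $n$ agents, and draws its next state from $K_y(i,\cdot)$.
\end{definition}

A protocol may depend on $n$, but not on $z$. We consider two schedulers.
\begin{itemize}
\item \emph{Synchronous.} At each step all agents are activated, and they independently observe the opinions held before the step. A round is one step.
\item \emph{Asynchronous.} At each step one uniformly random agent is activated. A round is $n$ steps.
\end{itemize}
Activating the source has no effect.

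\begin{definition}
The \emph{convergence time} $\tau$ is the first time, measured in rounds, from which all agents display $z$ forever.
\end{definition}

\subsection{Martingale Estimates}

Suppose that a quantity is a sum over agents of a function of the agent's state. Under either scheduler, the conditional variance of its one-step increment is at most the sum of the conditional second moments of the agents' increments. In one case the agents move independently, and in the other only one of them moves. We use this fact without further comment, along with the following inequality.

\begin{lemma}[Freedman \cite{Freedman}]\label{lemma:freedman}
Let $M$ be a martingale with $M_0=0$, whose increments are at most $J$ in absolute value and whose conditional variances sum to at most $V$. Then, for $x>0$,
\[
\Pr\Big(\sup_j|M_j|\ge x\Big)\le 2\exp\Big(-\frac{x^2}{2V+2Jx}\Big).
\]
\end{lemma}

\section{Opinion Dynamics and Satisficing}\label{sec:structure}

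The agents can be viewed as players in a coordination game, each wishing to match all of the others, including the source. No agent can verify that it does so. We therefore define satisfaction in terms of what an agent can observe.

\begin{definition}
A state $i$ is \emph{satisfied} if an agent that starts in $i$ keeps the opinion $o(i)$ for as long as it observes only $o(i)$.
\end{definition}

If every ordinary agent is satisfied and displays $z$, then the process has converged. It does not matter how the agents would react to dissent, because there will be none. We begin with two limits on how such a configuration can be reached.

\begin{lemma}\label{lemma:time}
For any protocol, either scheduler, and any initial states, there is a value of $z$ for which $\Pr(\tau\le\frac12\log n)\le\frac12+o(1)$.
\end{lemma}

\begin{proof}
Run the executions with $z=+1$ and $z=-1$ using the same random choices. Call an agent influenced if it is the source or has observed an influenced agent. After $t$ rounds, the expected number of influenced agents is at most $e^t$. At time $\lceil\frac12\log n\rceil$, with probability $1-o(1)$, some agent is not influenced. It displays the same opinion in both executions, so at most one of them has converged.
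\end{proof}

\begin{theorem}\label{thm:lower}
Consider a protocol with $s$ states in which every nonzero entry of $K_-$ and $K_+$ is at least $\rho$. If $s\log(e/\rho)\le\frac13\log\log n$, then there are a value of $z$ and initial states such that, under the asynchronous scheduler,
\[
\Pr\big(\tau\ge\lfloor n^{1/20}\rfloor\big)=1-o(1).
\]
\end{theorem}

\noindent The proof of Theorem~\ref{thm:lower} is in Appendix~\ref{app:lower}.

\subsection*{Remarks}
The theorem rules out every protocol that does not depend on $n$, and its proof shows what a fast protocol must do. After a long period of agreement, each dissenter must on average produce more than one new dissenter, or the source could not quickly overturn a wrong consensus. Dissent can then die out quickly only while the agents' memories are still adjusting to a new consensus. This adjustment must be slow enough for the last dissenter to disappear first.

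\section{Exploiting the Freedom of Unsatisfied Agents}\label{sec:oracle}

In this section we describe how an agent chooses its opinion, and we study the resulting dynamics with sampling noise removed. The next section returns to finite populations.

\subsection{Opinion Revision with Oracle}

An agent has three \emph{fast registers}, $a,b\in\{-1,+1\}$ and $c\in\{-1,0,+1\}$, and one \emph{slow register} $m\in\{-1,+1\}$. The fast registers hold recent observations, except that $c$ is blank (equal to $0$) two thirds of the time. The slow register holds an old observation. The agent displays
\begin{equation}\label{eq:opinion}
o(a,b,c,m)=\begin{cases}
a,&\text{if }a=b,\\
c,&\text{if }a\ne b\text{ and }c\ne0,\\
-m,&\text{if }a\ne b\text{ and }c=0.
\end{cases}
\end{equation}

For $u,v\in[-1,1]$, let $\nu(u,v)$ be the law under which the four registers are independent, $Ea=Eb=u$, $\Pr(c=0)=\frac23$, $Ec=u/3$, and $Em=v$. Since $\Pr(a\neq b)=(1-u^2)/2$, the mean opinion is
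\begin{equation}\label{eq:f}
\langle\nu(u,v),o\rangle=u+f(u,v),\qquad f(u,v):=\tfrac16(1-u^2)(u-2v).
\end{equation}

Suppose that an oracle supplies an infinite population with independent observations having this mean, and that fast registers are rewritten at rate $1$ and slow registers at a small rate $\eps$. Then $u'=f(u,v)$ and $v'=\eps(u+f(u,v)-v)$. Replacing $v$ by $v-\eps u$ changes it by at most $\eps$ and removes $f$ from the second equation. Allowing an error $\delta$, we are led to study paths with
\begin{equation}\label{eq:inclusion}
|u'-f(u,v)|\le\delta,\qquad |v'-\eps(u-v)|\le\delta\eps .
\end{equation}

For $\beta>0$, define four regions of the plane:
\begin{align*}
R_0&=\{|u|\le5\beta,\ |v|\le5\beta\}, & R_*&=\{u\ge1-\beta,\ v\le-0.3\},\\
R_+&=\{u\ge1-\beta,\ v\ge0.9\}, & R_-&=\{u\le-1+\beta,\ v\le-0.9\}.
\end{align*}
In $R_0$ the population is evenly split. In $R_+$ and $R_-$ it is near an old consensus, which most slow registers have recorded. In $R_*$ it is near a new consensus on $+1$.

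\begin{lemma}\label{lemma:path}
Let $0<\beta\le10^{-3}$, $\delta=\beta^2/100$, and $0<\eps\le\beta^2/1000$. Let $u,v$ be Lipschitz functions from an interval of length $1/(\beta\eps)$ to $[-1-\delta,1+\delta]$ that satisfy \eqref{eq:inclusion} almost everywhere. Then $(u,v)$ stays in one of $R_0,R_+,R_-,R_*$ throughout some interval of length $L:=1/(100\eps)$.
\end{lemma}

Informally, a path that lingers neither at the even split nor at an old consensus swings between the two opinions. It then reaches $+1$ while $-1$ is still remembered.

\begin{proof}
Suppose that there is no such interval. Note that $|v'|\le3\eps$, and put
\[
U=\{u-2v\ge\beta,\ u\ge-1+\beta\}.
\]
On $U\cap\{u\le1-\beta\}$ we have $f\ge\beta^2/6$. On a neighbourhood of this set, therefore, $u'\ge\beta^2/7$ and $(u-2v)'>0$. This gives two facts:
\begin{itemize}
\item[(a)] from $U$, the path reaches $\{u\ge1-\beta\}$ within time $14/\beta^2\le0.014/\eps$, during which $v$ changes by at most $0.05$;
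\item[(b)] the path cannot leave $\{u\ge1-\beta\}$ while $v\le0.4$.
\end{itemize}
Their mirror images under $(u,v)\mapsto(-u,-v)$ also hold. We proceed in three cases, according to the current value of $v$.

\emph{Case 1: $v\le-0.4$.} Outside $U$ we have $u<\max\{2v,-1\}+\beta$, and so $v'\le-\eps/20$ whenever $-0.92\le v\le-0.38$. Until the path enters $U$, then, $v$ stays at most $-0.4$, and after time $10/\eps$ it stays at most $-0.9$. A point outside $U$ with $v\le-0.9$ lies in $R_-$. Hence the path enters $U$ within time $10/\eps+L$, with $v\le-0.4$. By (a) and (b), and since $3\eps L=0.03$, it goes on to spend time $L$ in $R_*$. We obtain a contradiction within time $11/\eps$.

\emph{Case 2: $v\ge0.4$.} By the mirror image of the preceding argument, the path reaches $\{u\le-1+\beta\}$ within time $11/\eps$, with $v\ge0.35$. It stays there while $v\ge-0.4$, and meanwhile $v'\le-\eps/2$. Case 1 is reached within a further time $3/\eps$.

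\emph{Case 3: $|v|<0.4$.} If the path meets $U$, then by (a) and (b) we soon have $v'\ge\eps/2$ for as long as $|v|<0.4$, so $|v|$ reaches $0.4$ within time $2/\eps$. The same holds if it meets $-U$. While it meets neither set and $|v|<0.4$, we have $|u-2v|<\beta$. Then $|v|\le2\beta$ implies membership in $R_0$, so $|v|$ exceeds $2\beta$ within time $L$. From then on, $|v|'\ge\eps(|v|-\beta-\delta)\ge\beta\eps/2$. Thus Case 1 or Case 2 is reached within time $L+0.8/(\beta\eps)+2/\eps$.

The total time used is less than $0.8/(\beta\eps)+30/\eps\le1/(\beta\eps)$.
\end{proof}

\subsection{Choice of Update Rule}

Each branch of \eqref{eq:opinion} has a role. The first makes agreement absorbing. The third makes an old consensus unstable. The second makes the even split unstable: if $c$ were always blank, we would have $f=-\frac12(1-u^2)v$, and the origin would attract the idealized dynamics. With all three branches, the dynamics form a relaxation oscillator of the kind studied by van der Pol \cite{vdP}.

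\section{A Two Timescale Protocol}\label{sec:algorithm}

Algorithm~\ref{algo:main} replaces the oracle by actual observations. It has $2\cdot2\cdot3\cdot2=24$ states, and its satisfied states are exactly those with $a=b$. It treats the two opinions symmetrically.

\begin{algorithm}[ht]
\caption{Satisficing with one old observation (for an ordinary agent)}\label{algo:main}
\textbf{Parameters:} $\theta$, with $1/\theta$ an integer and $\theta\le\frac14$; $\eps\in(0,1)$.\\
\textbf{State:} $(a,b,c,m)$, initially arbitrary. The agent displays \eqref{eq:opinion}.\\
\textbf{When activated:} observe one opinion $y$, and perform exactly one of the following.
\begin{center}
\begin{tabular}{ll}
$a\leftarrow y$ & with probability $\theta$\\
$b\leftarrow y$ & with probability $\theta$\\
$c\leftarrow y$ & with probability $\theta/3$\\
$c\leftarrow 0$ & with probability $2\theta/3$\\
$m\leftarrow y$ & with probability $\theta\eps$\\
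no change & with the remaining probability
\end{tabular}
\end{center}
\end{algorithm}

\subsection{Convergence Result for Algorithm~\ref{algo:main}}

\begin{theorem}\label{thm:main}
There are absolute constants $\theta$ and $C$ with the following property. For every $\gamma>0$ there is $C_\gamma$ such that, if $n$ is sufficiently large and
\[
n^{-1/2}\le\eps\le\frac1{C_\gamma\log n},
\]
then under either scheduler, for either value of $z$ and all initial states, Algorithm~\ref{algo:main} satisfies
\[
\Pr(\tau\le C/\eps)\ge1-n^{-\gamma}.
\]
In particular, $\eps=1/(C_\gamma\log n)$ gives convergence in $O(\log n)$ rounds with probability at least $1-n^{-\gamma}$.
\end{theorem}

\noindent The proof of Theorem~\ref{thm:main} is in Appendix~\ref{app:main}.

\begin{corollary}
Suppose that opinions are strings of $d\le n$ bits. Then the source's string can be disseminated, with passive communication and one observation per activation, using $5d$ bits of memory and $O(\log n)$ rounds with high probability.
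\end{corollary}

\begin{proof}
Run one copy of Algorithm~\ref{algo:main} on each coordinate, and take a union bound.
\end{proof}

\subsection*{Remarks}
By Lemma~\ref{lemma:time}, the running time is optimal up to a constant factor. Each agent makes $O(\log n)$ observations before convergence, compared with the bound of $O(\log^{7/2}n)$ that follows from \cite{KV}. With $\eps=\Theta(1/\log n)$, the protocol has $s\log(e/\rho)=\Theta(\log\log n)$, so Theorem~\ref{thm:lower} is tight up to a constant factor. The agents need not know $n$: an upper bound $\bar n$ with $n\le\bar n\le n^{O(1)}$ gives the same running time.

\section{Discussion}\label{sec:discussion}

Algorithm~\ref{algo:main} shares two features with the learning algorithm of \cite{YAY}. Its target is absorbing because satisfied agents stay put, and it separates a fast timescale from a slow one. It differs in how the path to the target is found. In \cite{YAY}, unsatisfied players search at random, and the guaranteed probability of following a given path is exponentially small in the number of players. Here the slow registers give most unsatisfied agents the same alternative to try, so the population follows the intended path with high probability, without synchronized phases.

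One shortcoming is that an old consensus is unstable even when it is correct. A transient fault that creates a few dissenters may send the population around the cycle once more, which takes $O(\log n)$ rounds by Theorem~\ref{thm:main}. We make no claim about persistently noisy observations. We have also not tried to optimize the constants, and those in our proof are large.

\subsection{Future Work}
With only fair coins, Theorem~\ref{thm:lower} requires $\Omega(\log\log n)$ states. An agent could imitate the rare transition by counting consecutive heads, which suggests that this many states suffice, but we have not analyzed that variant. It would also be of interest to extend Theorem~\ref{thm:lower} to the synchronous scheduler, where memories can be periodic, and to extend Theorem~\ref{thm:main} to observation graphs other than the complete graph.

\section{Conclusions}\label{sec:conclusion}

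We have shown that self-stabilizing bit dissemination with passive communication can be solved in optimal logarithmic time by agents that have constant memory, make one observation at a time, and need not be synchronized. The protocol fits the satisficing principle: it makes the correct consensus absorbing, and uses the unsatisfied agents to provide a path to it from every other configuration.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first show that the population follows a path to which Lemma~\ref{lemma:path} applies. We then show that it cannot spend a long time in any of the four regions without converging.

By symmetry, assume that $z=+1$. Say that the process is \emph{absorbed} if no fast register holds $-1$. In that event all agents display $+1$, and the process remains absorbed forever. Throughout, $n$ is large, and we use that $\eps\to0$ as $n\to\infty$.

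We rescale time so that a step lasts $h$, where $h=\theta$ for the synchronous scheduler and $h=\theta/n$ for the asynchronous one. A unit of time is then $1/\theta$ rounds. In each step, an ordinary agent rewrites each fast register with probability $h$ and its slow register with probability $\eps h$, and it rewrites at most one register. The \emph{drift} of a process is its conditional expected one-step increment divided by $h$, and \emph{rates} are probabilities divided by $h$.

\subsection{Behaviour of the Empirical Distribution}

Let $X_t$ be the empirical distribution of the states of the ordinary agents, and let $u_t$ and $v_t$ be the means of $a$ and $m$ under $X_t$. When $X_t=x$, an observation has mean
\[
\pi(x)=\frac{(n-1)\langle x,o\rangle+1}{n}.
\]
Let $W_r^\pi x$ be the distribution obtained from $x$ by rewriting register $r$ using an independent observation of mean $\pi$; for $r=c$, this includes blanking with probability $\frac23$. It is linear in $x$ and affine in $\pi$. The drift of $X$ is $B_n(X)$, where
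\[
B_n(x)=\sum_{r\in\{a,b,c\}}\big(W_r^{\pi(x)}x-x\big)+\eps\big(W_m^{\pi(x)}x-x\big).
\]
Let $B$ be the same vector field with $\eps=0$ and with $\langle x,o\rangle$ in place of $\pi(x)$. Both fields are quadratic polynomials, and their coefficients differ by $O(\eps+1/n)$.

Write $X_t=X_0+\sum_{t'<t}hB_n(X_{t'})+M_t$, so that $M$ is a martingale. Revealing activations one at a time expresses $M_T$ as a sum of at most $nT/\theta$ martingale differences, each of size $O(1/n)$. For $T=O(\sqrt n)$, Lemma~\ref{lemma:freedman} gives
\begin{equation}\label{eq:good}
\Pr(\EE)\ge1-Ce^{-\kappa n^{1/4}},\qquad\text{where }\EE:=\Big\{\max_{t\le T}\|M_t\|\le n^{-1/8}\Big\}.
\end{equation}
The next lemma is a fluid approximation in the manner of Kurtz \cite{Kurtz}.

\begin{lemma}\label{lemma:product}
For every $\delta>0$ there are an integer $t_0$ and $\theta_0>0$ such that, if $\theta\le\theta_0$ and $n$ is large, then on $\EE$,
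\[
\|X_t-\nu(u_t,v_t)\|\le\delta/2\qquad\text{for }t_0\le t\le T.
\]
\end{lemma}

\begin{proof}
Let $x(\cdot)$ solve $x'=B(x)$. Then $x(t)$ is the law of one agent whose fast registers are rewritten at the times of three independent Poisson processes of rate one, using independent observations of mean $\langle x(\cdot),o\rangle$. Consider a second agent with the same slow register and the same rewrites, whose fast registers start independently of everything else, with their law under $\nu(0,0)$. At every time, its law has the form $\nu(\bar u,\bar v)$. The two agents coincide once all three registers have been rewritten, so $\|x(t)-\nu(\bar u,\bar v)\|\le6e^{-t}$. Since $\nu$ is Lipschitz, $x(t)$ is within $Ce^{-t}$ of $\nu(u,v)$, where $u,v$ are the means of $a,m$ under $x(t)$.

Now start the solution from $X_{t-t_0}$. On $\EE$, Gronwall's inequality gives
\[
\|X_t-x(t_0)\|\le Ce^{Ct_0}(h+\eps+n^{-1/8})
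\]
with $C$ absolute. Choose $t_0$ large, and then $\theta_0$ small.
\end{proof}

\subsection{Behaviour in the Four Regions}

Put $x^*=\nu(0,0)$. For $\eta>0$ and $\sigma\in\{-1,+1\}$, define the following sets of distributions:
\begin{align*}
\XX_0&=\{x:\|x-x^*\|\le\eta\},\\
\XX_\sigma&=\{x:3x(\sigma,\sigma,0,\sigma)+x(\sigma,\sigma,\sigma,\sigma)\ge2.1\},\\
\XX_*&=\{x:x(m=+1)\le0.4,\ \ x(a=-1)+x(b=-1)+x(c=-1)\le0.02\}.
\end{align*}
Call a set $\XX$ \emph{transient} if, from all initial states and for all $t$,
\begin{equation}\label{eq:transient}
\Pr\big(X\text{ stays in }\XX\text{ during }[0,t]\text{ and is not absorbed by time }t\big)\le Cn^2e^{-\kappa t}.
\end{equation}
Here $C$ and $\kappa$ may depend on $\theta$, but not on $n$ or $\eps$. We show that all four sets are transient. The first lemma says that dissent dies out near a new, correct consensus.

\begin{lemma}\label{lemma:new}
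The set $\XX_*$ is transient.
\end{lemma}

\begin{proof}
Let $D$ be the number of agents displaying $-1$, and let $N$ be the number of fast registers holding $-1$. Let $N_1$ count those registers $a$ and $b$ that hold $-1$ and belong to an agent with $m=+1$. Let $N_2$ count the pairs of fast registers that belong to one agent and both hold $-1$. By \eqref{eq:opinion}, $D\le N_1+N_2$.

Each fast register is rewritten at rate $1$, and receives $-1$ at rate at most $D/n$. On $\XX_*$, the drifts of $N$, $N_1$, and $N_2$ are therefore at most
\[
3D-N,\qquad 0.8D-N_1+\eps N,\qquad 2ND/n-2N_2\le0.04D-2N_2,
\]
respectively. The drift of $\Psi:=N_1+N_2+0.02N$ is then at most
\[
0.9D-N_1-2N_2-(0.02-\eps)N\le-\Psi/10 .
\]
We have $\Psi\le6n$ always, and $\Psi\ge0.02$ before absorption. Markov's inequality gives \eqref{eq:transient}.
\end{proof}

Near an old consensus, any remaining dissent starts a cohort that grows exponentially.

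\begin{lemma}\label{lemma:old}
The sets $\XX_{+1}$ and $\XX_{-1}$ are transient.
\end{lemma}

\begin{proof}
Fix $\sigma$, and suppose that $X\in\XX_\sigma$. Let $D$ be the number of agents displaying $-\sigma$, including the source. Let $N$ be the number of fast registers holding $-\sigma$, plus one if the source displays $-\sigma$. Then $D\le N\le3n$, and $N\ge1$ before absorption. The drift of $N$ is at most $4D-N$.

The \emph{cohort} consists of the ordinary agents with $m=\sigma$ and $-\sigma\in\{a,b\}$. A member is \emph{muted} if $c=\sigma$, and \emph{loud} otherwise. Let $N_{\rm mu}$ and $N_{\rm lo}$ be their numbers. Loud members display $-\sigma$, so $N_{\rm lo}\le D$. Put $\Psi=3N_{\rm lo}+N_{\rm mu}$.

A member leaves the cohort at rate at most $1+\eps$. A loud member becomes muted at rate at most $\frac13$, and a muted member becomes loud at rate at least $\frac23$. Thus a loud member contributes at least $-3(1+\eps)-\frac23\ge-3.7$ to the drift of $\Psi$, and a muted member at least $-(1+\eps)+\frac43\ge0.3$. Let $G$ be the contribution of non-members, who can only increase $\Psi$. An agent with $a=b=m=\sigma$ joins at rate $2D/n$, so
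\[
G\ge(2D/n)\cdot2.1(n-1)\ge4D\ge4N_{\rm lo}.
\]
The expected one-step increment $\mu$ of $\Psi$ therefore satisfies
\[
\mu\ge h(0.075\,G+0.3N_{\rm mu})\ge\kappa h(\Psi+D).
\]
Its variance is at most $9h(G+4N_{\rm lo}+4N_{\rm mu})\le C_1\mu$, for an absolute constant $C_1\ge1$.

Let $Y=2C_1+\Psi$, and let primes denote values after one step. Write $Y'=\bar Y+\zeta$, where $\bar Y=Y+\mu$. From the identity $1/Y'=1/\bar Y-\zeta/\bar Y^2+\zeta^2/(\bar Y^2Y')$ and the bound $Y'\ge2C_1$, we get
\[
E\frac1{Y'}\le\frac1{\bar Y}+\frac{\mu}{2\bar Y^2}\le\frac1Y\Big(1-\frac{\mu}{2(Y+\mu)}\Big).
\]
If $D\ge1$, then $\mu\ge\kappa hY$. Hence, for some constant $\kappa_1\in(0,1)$,
\[
\begin{array}{lll}
E[1/Y']\le e^{-\kappa_1h}/Y,&\quad EN'\le e^{3h}N&\quad\text{if }D\ge1,\\[2pt]
E[1/Y']\le1/Y,&\quad EN'\le e^{-h}N&\quad\text{if }D=0.
\end{array}
\]
Put $\alpha=\kappa_1/8$ and $V=N^\alpha Y^{\alpha-1}$. In both cases, H\"older's inequality gives $EV'\le e^{-\alpha h}V$. Finally, $V\le3n$ always, and $V\ge1/(2C_1+3n)$ before absorption. This proves \eqref{eq:transient}.
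\end{proof}

Near the even split, the noise pushes the process away from an unstable surface. Arguments of this type go back to Pemantle \cite{Pemantle}, and the surface is constructed by the classical cone argument of Hadamard and Perron. We give the details because we need estimates that are uniform in $h$ and $\eps$.

\begin{lemma}\label{lemma:split}
There is $\eta>0$, not depending on $\theta$, for which $\XX_0$ is transient.
\end{lemma}

\begin{proof}
\emph{Step 1: linearization.} Write $B(x)=A_0x+\langle x,o\rangle A_1x$, where $A_0=\sum_r(W_r^0-I)$ and $A_1=\sum_r\partial_\pi W_r^\pi$, with sums over the fast registers. The $W_r^0$ are commuting projections, so $A_0$ is diagonalizable with eigenvalues in $\{0,-1,-2,-3\}$. We have $A_0x^*=0$ and $\langle x^*,o\rangle=0$. Put $\mathbf e=A_1x^*=\partial_u\nu(0,0)$. Then $A_0\mathbf e=-\mathbf e$, and $\langle\mathbf e,o\rangle=\frac76$ by \eqref{eq:f}.

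On the space of vectors with coordinate sum zero, the derivative of $B$ at $x^*$ is $Jd=A_0d+\langle d,o\rangle\mathbf e$. Thus $J\mathbf e=\mathbf e/6$, and $J$ agrees with $A_0$ modulo $\mathbf e$. It follows that $\rr\mathbf e$ has a $J$-invariant complement $H$, on which $J$ is diagonalizable with eigenvalues in $[-3,0]$. Give $H$ the maximum norm $|\cdot|$ in an eigenbasis, so that $|(I+hJ)w|\le|w|$ on $H$. Use the coordinates $x=x^*+\xi\mathbf e+w$ with $w\in H$, and the norm $|\xi\mathbf e+w|=\max\{|\xi|,|w|\}$.

Choose an absolute constant $r_0>0$ such that the ball $\mathcal B=\{|x-x^*|\le r_0\}$ lies in the simplex and the following hold on $\mathcal B$ for large $n$:
\begin{itemize}
\item[(a)] $g(x):=B_n(x)-J(x-x^*)$ has Lipschitz constant at most $1/200$;
\item[(b)] $\big|(1-\pi(x)^2)(A_1+\eps\,\partial_\pi W_m^\pi)x-\mathbf e\big|\le1/4$.
\end{itemize}
Compose $g$ with the radial retraction onto $\mathcal B$. This gives a bounded, $\frac1{100}$-Lipschitz function $\tilde g$ on the affine hull of the simplex. Define $\Phi(x)=x+h(J(x-x^*)+\tilde g(x))$. On $\mathcal B$, $\Phi(x)$ is the expected value of $X$ one step after $x$.

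\emph{Step 2: an unstable coordinate.} Let $\Gamma$ be the set of points along whose $\Phi$-orbit $\xi$ stays bounded; clearly $\Phi(\Gamma)\subseteq\Gamma$. Once $|\xi|>6\sup|\tilde g|$, it tends to infinity without changing sign. The complement of $\Gamma$ therefore consists of two disjoint open sets, on which $\xi\to+\infty$ and $\xi\to-\infty$. Every line parallel to $\mathbf e$ meets both sets, and so meets $\Gamma$.

Suppose that two distinct points satisfy $|\Delta\xi|\ge|\Delta w|$. Their images satisfy
\[
|\Delta\xi'|\ge\big(1+\tfrac h6-\tfrac h{100}\big)|\Delta\xi|,\qquad|\Delta w'|\le\big(1+\tfrac h{100}\big)|\Delta\xi|.
\]
The inequality therefore persists and $|\Delta\xi|\to\infty$, so the two points are not both in $\Gamma$. Hence $\Gamma$ is the graph $\xi=\varphi(w)$ of a $1$-Lipschitz function, with $|\varphi|\le6\sup|\tilde g|\le C$.

Put $\omega(x)=\xi-\varphi(w)$. This function is $2$-Lipschitz, and $\omega(x+t\mathbf e)=\omega(x)+t$. The point $\bar x=x-\omega(x)\mathbf e$ lies in $\Gamma$, and $\Phi(x)-\Phi(\bar x)$ is within $h|\omega(x)|/100$ of $(1+h/6)\omega(x)\mathbf e$. Since $\omega(\Phi(\bar x))=0$, we conclude that $\omega(\Phi(x))$ has the sign of $\omega(x)$ and
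\begin{equation}\label{eq:expand}
|\omega(\Phi(x))|\ge(1+h/10)|\omega(x)|.
\end{equation}

\emph{Step 3: one unit of time.} We have $|B_n(x)|\le C(|x-x^*|+1/n)$. We can therefore choose an absolute $\eta>0$ so that orbits of $x\mapsto x+hB_n(x)$ from $\XX_0$ stay in $\mathcal B$ for one unit of time, even when a term of size $o(1)$ is added to $B_n$. By the inequalities of Gronwall and Doob, the process is within $C/\sqrt n$ of its deterministic orbit in $L^2$ after one unit of time. Let $Z_j=\sqrt n\,|\omega(X_j)|$ for integers $j$. Conditionally on the past, if $X_j\in\XX_0$, then \eqref{eq:expand} gives
\begin{equation}\label{eq:grow}
Z_{j+1}\ge1.1Z_j-\zeta,\qquad E\zeta^2\le C.
\end{equation}

We claim also that for every $R$ there is $p(R)>0$ such that, for large $n$ and $X_j\in\XX_0$,
\begin{equation}\label{eq:kick}
\Pr(Z_{j+1}\ge2R\mid X_j)\ge p(R).
\end{equation}
Let $\lambda=\pm R'/\sqrt n$, with the sign of $\omega(X_j)$ (either sign if it is zero). Let $Q$ be the law of the process on $[j,j+1]$ when each observation has mean $\pi+\lambda(1-\pi^2)$ in place of $\pi$. By (b), this adds $\lambda(\mathbf e+\mathbf e')$ to the drift on $\mathcal B$, where $|\mathbf e'|\le\frac14$. Along the corresponding deterministic orbit, $|\omega|$ increases by at least $h|\lambda|/2$ at each step, and so ends at or above $R'/(2\sqrt n)$. The $L^2$ estimate holds under $Q$ as well, with a constant independent of $R'$ once $n$ is large. Thus $Q(Z_{j+1}\ge2R)\ge\frac12$ for a suitable $R'$.

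At most $n/\theta$ observations are made in a unit of time, and the likelihood ratio of each has conditional second moment at most $1+\lambda^2$. The full likelihood ratio therefore has second moment at most $e^{R'^2/\theta}$. The Cauchy--Schwarz inequality gives \eqref{eq:kick} with $p(R)=\frac14e^{-R'^2/\theta}$.

\emph{Step 4: conclusion.} Let $F(Z)=\min\{1,R/Z\}$, with $F(0)=1$, and suppose that $X_j\in\XX_0$. If $Z_j\ge R$, then \eqref{eq:grow} and Chebyshev's inequality give
\[
E[F(Z_{j+1})\mid X_j]\le\frac{R}{1.05Z_j}+\frac{400C}{Z_j^2}\le0.96F(Z_j),
\]
provided that $R$ is a large enough constant. If $Z_j<R$, then \eqref{eq:kick} bounds the same expectation by $(1-p(R)/2)F(Z_j)$. On $\XX_0$ we have $F(Z_j)\ge\kappa/\sqrt n$. Hence $\Pr(X_0,\dots,X_j\in\XX_0)\le C\sqrt n\,e^{-\kappa j}$.
\end{proof}

\subsection{Proof Details}

We choose the constants in order. Take $\eta$ from Lemma~\ref{lemma:split}, and put $\beta=\min\{10^{-3},\eta/25\}$ and $\delta=\beta^2/100$. Take $t_0$ and $\theta_0$ from Lemma~\ref{lemma:product}, and fix $\theta\le\min\{\theta_0,\delta/20\}$ with $1/\theta$ an integer. All of these are absolute constants. Let $T=t_0+\lceil1/(\beta\eps)\rceil$, which is $O(\sqrt n)$.

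The drifts of $u_t$ and $v_t$ are $\pi(X_t)-u_t$ and $\eps(\pi(X_t)-v_t)$. Let $M^u$ and $M^v$ be their martingale parts, and define
\[
\tilde u_t=u_t-M^u_t,\qquad\tilde v_t=v_t-M^v_t-\eps\tilde u_t,
\]
interpolated linearly between steps. During the step that begins at time $t$, their derivatives are exactly $\pi(X_t)-u_t$ and $\eps(u_t-v_t)$. On $\EE$, they differ from $u_t$ and $v_t$ by at most $3\theta$ during that step. On $\EE$ and for $t\ge t_0$, Lemma~\ref{lemma:product} and \eqref{eq:f} give
\[
|\pi(X_t)-u_t-f(u_t,v_t)|\le\delta/2+2/n.
\]
The function $f$ is $2$-Lipschitz for the maximum norm on $[-1-\delta,1+\delta]^2$. Hence $(\tilde u,\tilde v)$ satisfies the hypotheses of Lemma~\ref{lemma:path} on $[t_0,T]$, and spends an interval of length $L=1/(100\eps)$ in one of $R_0,R_+,R_-,R_*$.

We have $\|\nu(u,v)-\nu(u',v')\|\le3|u-u'|+|v-v'|$. By Lemma~\ref{lemma:product}, during that interval $X_t$ is within $25\beta$ of $x^*$ in the case of $R_0$. In the case of $R_\sigma$, it is within $4\beta$ of some $\nu(\sigma,v)$ with $\sigma v\ge0.9$, where the quantity defining $\XX_\sigma$ is at least $0.95\cdot\frac73>2.2$. In the case of $R_*$, it is within $4\beta$ of some $\nu(1,v)$ with $v\le-0.3$. So on $\EE$, the process $X$ spends an interval of length at least $L/2$ in one of the sets $\XX_0,\XX_{+1},\XX_{-1},\XX_*$ before time $T$.

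There are at most $T/h=O(n^{3/2})$ steps at which this interval can begin. By the Markov property, Lemmas~\ref{lemma:new}--\ref{lemma:split}, and \eqref{eq:good},
\[
\Pr(\text{not absorbed by time }T)\le Ce^{-\kappa n^{1/4}}+Cn^{4}e^{-\kappa/\eps}.
\]
This is at most $n^{-\gamma}$ when $1/\eps\ge C_\gamma\log n$ and $C_\gamma$ and $n$ are large. Time $T$ corresponds to $T/\theta\le C/\eps$ rounds, which proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

In this appendix, time and drifts are measured in rounds, and distributions are row vectors. Put
\[
T=\lfloor n^{1/20}\rfloor,\qquad\alpha=n^{-1/20},\qquad q=(\rho/e)^s\ge(\log n)^{-1/3},\qquad A=K_--I.
\]
The matrix $A$ generates the state of an agent that observes only $-1$.

\subsection{Preliminary Estimates}

If state $j$ is reachable from $i$ under $K_-$, then it is reachable in $l<s$ steps, so $e^{sA}(i,j)\ge e^{-s}s^l\rho^l/l!\ge q$. In each period of length $s$, then, the chain enters a closed class with probability at least $q$, and two copies in the same closed class can be coupled with probability at least $q$. With $\Pi=\lim_{t\to\infty}e^{tA}$, it follows that
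\begin{equation}\label{eq:mix}
\|xe^{tA}-x\Pi\|\le4(1-q)^{\lfloor t/(2s)\rfloor}\le8e^{-qt/(2s)}
\end{equation}
for every distribution $x$. It also follows that the stationary law of a closed class gives mass at least $q$ to each of its states. Call a closed class \emph{silent} if all of its states display $-1$.

Let $\chi$ be the indicator of the states that display $+1$, and define
\[
\phi=\int_0^\infty e^{-\alpha t}e^{tA}\chi\,dt,\qquad g=K_+\phi .
\]
Both functions take values in $[0,1/\alpha]$. Since $(1+\alpha)\phi=\chi+K_-\phi$, we have $\chi\le2\phi$ and $K_-\phi\le2\phi$.

Let $X_t$ be the empirical distribution of the ordinary agents. Put $D=(n-1)\langle X,\chi\rangle$ and $\Psi=(n-1)\langle X,\phi\rangle$, so that $D\le2\Psi$. If $p$ is the probability of observing $+1$, the drift of $\Psi$ is
\begin{equation}\label{eq:psi}
\alpha\Psi-D+p(n-1)\langle X,g\rangle-p(n-1)\langle X,K_-\phi\rangle .
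\end{equation}

The drift of $X$ is $XA+pX(K_+-K_-)$. By Lemma~\ref{lemma:freedman}, with probability $1-o(1)$, its martingale part has norm at most $n^{-2/5}$ up to time $T$. We stop all processes if this bound fails. If $\Psi\le\sqrt n$ on $[t_1,t]\subseteq[0,T]$, then $p\le3n^{-1/2}$ there. Solve the linear recursion for $X$, using that $I+A/n$ is stochastic and equals $e^{A/n}+O(n^{-2})$, and sum the martingale terms by parts. This gives
\begin{equation}\label{eq:track}
\|X_t-X_{t_1}e^{(t-t_1)A}\|\le CTn^{-2/5}\le n^{-1/3}.
\end{equation}

\subsection{Proof Details}

\emph{Case 1: some silent class has a stationary law $\bar x$ with $\langle\bar x,g\rangle\le1$.} Let $z=+1$, so that $p=(D+1)/n$. Start all ordinary agents in that class, with $\|X_0-\bar x\|\le s/(n-1)$. Then $\Psi_0=0$. While $\Psi\le\sqrt n$, \eqref{eq:track} gives
\[
\langle X,g\rangle\le1+2n^{-1/3}/\alpha\le1+\alpha .
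\]
By \eqref{eq:psi}, the drift of $\Psi$ is at most $\alpha\Psi+\alpha D+2\le3\alpha\Psi+2$. If $\Psi$ is stopped when it exceeds $\sqrt n$, its expectation at time $T$ is therefore at most $2e^3T=o(\sqrt n)$. With probability $1-o(1)$, we thus have $D\le2\sqrt n$ at time $T$, and so $\tau\ge T$.

\medskip
\emph{Case 2: every silent class has $\langle\bar x,g\rangle>1$.} Some state displays $+1$, since otherwise $g=0$ and Case 1 applies. Let $z=-1$, so that $p=D/n$, and start all ordinary agents in such a state. Then $\Psi_0\ge(n-1)/2$.

Put $\psi=\min\{g,1/q\}+\chi/q$, which takes values in $[0,2/q]$. The stationary law $\bar x$ of every closed class satisfies $\langle\bar x,\psi\rangle\ge1$. Indeed, either the class contains a state with $\psi\ge1/q$, or it is silent and $\psi=g$ on it. Hence $\langle x\Pi,\psi\rangle\ge1$ for every distribution $x$.

Fix a step $t_1$ at which $\Psi\in[n^{1/4},\sqrt n]$, and follow the process until time $T$ or until $\Psi$ leaves this interval. By \eqref{eq:mix} and \eqref{eq:track},
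\[
\langle X_t,g\rangle\ge1-\frac2q\Big(8e^{-q(t-t_1)/(2s)}+n^{-1/3}\Big)-\frac{D}{(n-1)q}.
\]
By \eqref{eq:psi} and $D\le2\Psi$, the drift of $\Psi$ is at least $-\ell(t)\Psi$, where
\[
\ell(t)=\frac{32}qe^{-q(t-t_1)/(2s)}+n^{-1/4},\qquad\int_{t_1}^T\ell(t)\,dt\le\frac{64s}{q^2}+1=o(\log n).
\]

Each increment of $\Psi$ is at most $1/\alpha$ in absolute value. Its conditional second moment, per round, is at most
\[
\alpha^{-1}(n-1)\langle X,\phi+K_-\phi+pg\rangle\le5\Psi/\alpha^2 .
\]
The increments of $\log\Psi$ are therefore $O(n^{-1/5})$, and their conditional second moments sum to $O(n^{-1/10})$. Since $\log(1+x)\ge x-x^2$ for small $|x|$, the predictable part of $\log\Psi$ falls by $o(\log n)$. By Lemma~\ref{lemma:freedman}, its martingale part stays above $-1$ except with probability $2\exp(-\kappa n^{1/10})$. A union bound makes this true for all $nT$ choices of $t_1$ simultaneously, with probability $1-o(1)$.

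To fall below $n^{1/4}$, the process $\Psi$ would have to cross the interval $[n^{1/4},\sqrt n]$ from a value of at least $\sqrt n-1/\alpha$, which would lower $\log\Psi$ by more than $\frac15\log n$. Hence $\Psi_T\ge n^{1/4}$ with probability $1-o(1)$.

Finally, for as long as nobody displays $+1$ after time $T$, the successive states of the ordinary agents follow independent chains with kernel $K_-$. Such a chain, started at $i$, displays $+1$ at some time with probability at least $\alpha\phi(i)$. Given the configuration at time $T$, the probability that nobody displays $+1$ from then on is thus at most $e^{-\alpha\Psi_T}=o(1)$. So $\tau\ge T$ with probability $1-o(1)$. \qed

\begin{thebibliography}{99}

\bibitem{BGS} {\sc P.~Bastide, G.~Giakkoupis, and H.~Saribekyan}, {\em Self-stabilizing clock synchronization with 1-bit messages}, in Proceedings of SODA, 2021.

\bibitem{BCK} {\sc L.~Becchetti, A.~Clementi, A.~Korman, F.~Pasquale, L.~Trevisan, and R.~Vacus}, {\em On the role of memory in robust opinion dynamics}, in Proceedings of IJCAI, 2023.

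\bibitem{BCP} {\sc L.~Becchetti, A.~Clementi, F.~Pasquale, L.~Trevisan, R.~Vacus, and I.~Ziccardi}, {\em The minority dynamics and the power of synchronicity}, in Proceedings of SODA, 2024; arXiv:2310.13558.

\bibitem{BKN} {\sc L.~Boczkowski, A.~Korman, and E.~Natale}, {\em Minimizing message size in stochastic communication patterns: Fast self-stabilizing protocols with 3 bits}, in Proceedings of SODA, 2017; arXiv:1602.04419.

\bibitem{DV} {\sc N.~D'Archivio and R.~Vacus}, {\em On the limits of information spread by memory-less agents}, arXiv:2402.11553, 2024.

\bibitem{DK} {\sc B.~Dudek and A.~Kosowski}, {\em Universal protocols for information dissemination using emergent signals}, in Proceedings of STOC, 2018.

\bibitem{FY} {\sc D.~P. Foster and H.~P. Young}, {\em Regret testing: Learning to play Nash equilibrium without knowing you have an opponent}, Theoretical Economics, 1 (2006), pp.~341--367.

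\bibitem{Freedman} {\sc D.~A. Freedman}, {\em On tail probabilities for martingales}, Annals of Probability, 3 (1975), pp.~100--118.

\bibitem{KV} {\sc A.~Korman and R.~Vacus}, {\em Early adapting to trends: Self-stabilizing information spread using passive communication}, in Proceedings of PODC, 2022.

\bibitem{Kurtz} {\sc T.~G. Kurtz}, {\em Solutions of ordinary differential equations as limits of pure jump Markov processes}, Journal of Applied Probability, 7 (1970), pp.~49--58.

\bibitem{MSS} {\em Minority dynamics with small samples}, arXiv:2612.07442, 2026.

\bibitem{Pemantle} {\sc R.~Pemantle}, {\em Nonconvergence to unstable points in urn models and stochastic approximations}, Annals of Probability, 18 (1990), pp.~698--712.

\bibitem{vdP} {\sc B.~van der Pol}, {\em On ``relaxation-oscillations''}, Philosophical Magazine, 2 (1926), pp.~978--992.

\bibitem{YAPY} {\sc B.~Yongacoglu, G.~Arslan, L.~Pavel, and S.~Y\"uksel}, {\em Paths to equilibrium in games}, in Advances in Neural Information Processing Systems, 2024; arXiv:2403.18079.

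\bibitem{YAY} {\sc B.~Yongacoglu, G.~Arslan, and S.~Y\"uksel}, {\em Satisficing paths and independent multi-agent reinforcement learning in stochastic games}, SIAM Journal on Mathematics of Data Science, 5 (2023); arXiv:2110.04638.

\end{thebibliography}

\end{document}
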